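\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\RC}{R_{\mathrm{RC}}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{The coupon-collector threshold for zero-error list-recovery}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $q/(q-1)$ channel of Elias receives one of $q$ symbols and outputs any of the others. A code can be decoded on this channel with zero error, using lists of fewer than $L$ codewords, exactly when every $L$ codewords display all $q$ symbols in some coordinate. Random codes achieve an inverse-polynomial rate once $L$ is about $q\ln q$. Bhandari and Radhakrishnan showed that no code does so when $L=\alpha q\ln q$ with $\alpha<1/5$, which left the location of the threshold open.

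\smallskip
We show that random codes give the correct threshold. For all $L\ge q\ge3$ the best rate is $\exp(-\Theta(qe^{-L/q}+\ln q))$. In particular, it is $\exp(-\Theta(q^{1-\alpha}))$ for every fixed $\alpha\in(0,1)$. This is a special case of a theorem about zero-error list-recovery with arbitrary alphabet size and list sizes: up to a factor polynomial in $q$ and a universal constant in the exponent, no code beats the first-moment bound.
\end{abstract}

\section{Introduction}

A first-moment calculation tells us the rate at which a random code begins to contain a forbidden configuration. How much better can a carefully designed code do? We study this question for zero-error list-recovery.

Let $\Sigma$ be an alphabet of size $q$, let $1\le\ell<q$, and let $L>\ell$. A code $C\subseteq\Sigma^n$ is \emph{$(\ell,L)$-list-recoverable} if every $L$ distinct codewords display more than $\ell$ symbols in some coordinate. Let $R(q,\ell,L)$ be the upper limit, as $n\to\infty$, of the largest rate $\frac1n\log_q|C|$ of such a code. Guruswami, Mosheiff, Resch, Silas and Wootters \cite[Lemma~5.1]{GMRSW} showed that the threshold rate below which a \emph{random} code has this property is
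\begin{equation}\label{eq:RC}
\RC=\frac1L\log_q\frac1{1-p}\ \ge\ \frac{p}{L\ln q},
\end{equation}
where $p=p(q,\ell,L)$ is the probability that $L$ independent uniform symbols take more than $\ell$ values. Thus $R(q,\ell,L)\ge\RC$, and random codes are governed by the coupon collector.

The case $\ell=q-1$ goes back to Elias \cite{Elias}: $R(q,q-1,L)$ is the zero-error capacity of the $q/(q-1)$ channel with list size $L-1$. Here $\RC$ is exponentially small in $q$ when $L=q$, and inverse-polynomial when $L\approx q\ln q$. For general codes, the strongest converse that we know of for large lists is due to Bhandari and Radhakrishnan \cite{BR}. It bounds the capacity by $\exp(-\Omega(q^{1-5\alpha}))$ for list size $\alpha q\ln q$ with $\alpha<1/5$. This leaves open the true exponent, and also whether some code attains an inverse-polynomial rate with lists of size, say, $\frac12q\ln q$.

\subsection{Contributions}

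We answer both questions.

\paragraph{A converse to the first-moment bound.}
Our main result says that the probability $p$ controls the rate of every code.

\begin{theorem}[See Theorem~\ref{thm:main} for a finite-length version]\label{thm:intro}
There is a universal constant $c'>0$ such that for all $1\le\ell<q$ and $L>\ell$,
\[
\frac{p}{L\ln q}\ \le\ R(q,\ell,L)\ \le\ q^{12}\,p^{\,c'}.
\]
\end{theorem}

\paragraph{The capacity of the $q/(q-1)$ channel.}
In Corollary~\ref{cor:elias} we deduce that, uniformly over $L\ge q\ge 3$,
\[
\ln\frac1{R(q,q-1,L)}=\Theta\bigl(qe^{-L/q}+\ln q\bigr).
\]
This replaces the exponent $q^{1-5\alpha}$ by the optimal $q^{1-\alpha}$, and the range $\alpha<1/5$ by the optimal $\alpha<1$. It also gives the second-order term of the threshold: the capacity is inverse-polynomial in $q$ if and only if $L\ge q\ln q-q\ln\ln q-O(q)$.

\paragraph{Input lists of linear size.}
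For $\ell\approx(1-\eps)q$, the best rate passes from exponentially small to inverse-polynomial at $L\approx q\ln(1/\eps)$ (Corollary~\ref{cor:linear}).

\subsection{Technical Overview}

\paragraph{Bad matrices of high entropy.}
In \cite{GMRSW}, a bad list is an $n\times L$ matrix, it is studied through the distribution of its rows, and the distribution that matters is found by maximizing entropy and averaging over the columns. Our argument has some similar features, but works inside a fixed code $C$. We construct a random matrix whose columns lie in $C$, whose rows each contain at most $\ell$ symbols, and whose entropy is so close to $L\ln|C|$ that its columns must sometimes be distinct.

\paragraph{Full coordinates.}
We draw the columns one at a time. Once a coordinate has displayed $\ell$ symbols we call it \emph{full}, and later columns must reuse those symbols. If each row behaved like a sequence of independent samples, then few coordinates would become full, and these restrictions would cost little entropy.

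However, a restriction in one coordinate can bias other coordinates, which may then fill up early. Choosing the initial distribution on $C$ by an entropy optimization limits this effect: if a $\delta$ fraction of the coordinates is full, then at most about a $\delta/R$ fraction is biased, where $R$ is the rate of $C$. Since $1/R$ is huge, we can afford only a few rounds of this cascade. We must therefore show that even a biased coordinate takes a long time to fill up.

\paragraph{Averaging over hidden columns.}
We keep the first $\lceil\ell/2\rceil$ columns hidden and let $X$ be a uniformly random one of them. We publish the later columns and the symbol sets of the full coordinates. Each new column is drawn from the law of $X$ given the published information, so it automatically obeys all restrictions.

Because of the averaging, the probability that $X_i$ lies in a published set $U$ is the conditional expectation of a histogram statistic, namely the fraction of hidden entries of row $i$ that lie in $U$. This statistic has exponential tails, and such tail bounds essentially survive conditional expectation. As a result, a row that was typical at some time can afterwards collect its missing symbols only a constant factor faster than a coupon collector could at that time. Each round of the cascade is then long enough for the relevant large-deviation exponent to change by a constant factor, and this change absorbs the loss of $1/R$.

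\subsection{Related Work}

\paragraph{Perfect hashing.}
The case $L=\ell+1$ is perfect hashing. Here the bounds of Fredman and Koml\'os \cite{FK} are much more precise than Theorem~\ref{thm:intro}, and we do not improve them. See \cite{KM,GR} for refinements, and \cite{LS,YZ} for recent constructions that beat the probabilistic bound.

\paragraph{Longer lists.}
When $L$ is much larger than $\ell$, a coordinate can display too many symbols long before the last codewords are chosen. For $\ell=q-1$, Chakraborty, Radhakrishnan, Raghunathan and Sasatte \cite{CRRS} proved that the capacity is exponentially small for list sizes up to about $1.58q$. Their conjecture about longer lists was confirmed in \cite{BR}, which is the work closest to ours. The plan of sampling codewords as a coupon collector would, while restricting the code on dangerous coordinates, comes from this line of work. Our contribution is a sampling rule and an analysis that lose nothing in the collector's leading constant.

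\paragraph{Entropy and conditioning.}
Lemma~\ref{lem:extremal} is a variational form of the conditioning argument used in correlation rounding \cite{RT}. Its conclusion is akin to entropic independence \cite{AJKPV}.

\subsection{Future directions and open questions}

\paragraph{The constant in the exponent?}
We determine the exponent of the capacity only up to a universal constant factor, which we have not optimized. Does Theorem~\ref{thm:intro} hold with $c'=1$, perhaps with a larger power of $q$?

\paragraph{Other channels?}
Our sampling rule makes sense for any channel, but Lemma~\ref{lem:step} is specific to coupon collecting. For which channels does a similar converse hold?

\subsection{Organization}
Section~\ref{sec:prelim} collects notation and standard facts. Section~\ref{sec:converse} proves the upper bound on the rate. Section~\ref{sec:random} compares it with random codes and proves Theorem~\ref{thm:intro}. Section~\ref{sec:apps} derives the two thresholds.

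\section{Preliminaries}\label{sec:prelim}

Entropy $H$, mutual information $I$ and divergence $\KL$ are measured in nats. For a distribution $\mu$ on $\Sigma^n$, we write $\mu_i$ for its $i$th marginal. Applying the inequality $\E_\nu f\le\KL(\nu\|\nu')+\ln\E_{\nu'}e^f$ to an indicator function gives the following.

\begin{fact}[Change of measure]\label{fact:change}
For all distributions $\nu,\nu'$ and events $B$, we have $\nu(B)\le\KL(\nu\|\nu')+2\nu'(B)$.
\end{fact}

\subsection{Balls and bins}

\begin{fact}[Negative association \cite{DR}]\label{fact:NA}
Draw finitely many independent symbols from a distribution on $\Sigma$, and let $N_b$ count the occurrences of $b$. Let $(f_b)_{b\in\Sigma}$ be nonnegative functions that are all nondecreasing or all nonincreasing. Then $\E\prod_bf_b(N_b)\le\prod_b\E f_b(N_b)$.
\end{fact}

In this setting let $Y=\sum_bf_b(N_b)$, and let $v\ge\sum_b\E f_b(N_b)^2$. The summands are negatively correlated, and the usual Chernoff argument with $e^{-y}\le1-y+y^2/2$ applies. Hence, for $x\ge0$,
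\begin{equation}\label{eq:tail}
\mathrm{Var}\,Y\le v,\qquad \Pr[Y\le\E Y-x]\le e^{-x^2/(2v)}.
\end{equation}
We use this in two cases. If $Y$ counts the missing symbols in a fixed set, we may take $v=\E Y$. If $Y=\sum_b\max(N_b-1,0)$ counts the \emph{repeats} among $t$ uniform draws, we may take $v=t^2/q$, since $\max(N_b-1,0)^2\le N_b(N_b-1)$.

\begin{lemma}[Symmetrization]\label{lem:sym}
The probability that $t$ independent draws from a distribution $P$ on $\Sigma$ take at least $m$ values is maximized when $P$ is uniform.
\end{lemma}
\begin{proof}
Among the maximizers, take one of largest entropy. Suppose that $P(a)\ne P(b)$. Condition on which draws fall in $\{a,b\}$ and on the values of all other draws. If $j\ge1$ draws fall in $\{a,b\}$, then both symbols appear with probability $1-\theta^j-(1-\theta)^j$, where $\theta=P(a)/(P(a)+P(b))$. This is largest at $\theta=1/2$. So averaging $P(a)$ and $P(b)$ gives a maximizer of larger entropy, a contradiction.
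\end{proof}

\subsection{The coupon-collector exponent}

\begin{definition}[$u_t$, $g_t$ and $\Gamma_t$]
For $t\ge0$, let
\[
u_t=q\Bigl(1-\frac1q\Bigr)^t,\qquad g_t=u_t-(q-\ell),\qquad
\Gamma_t=\frac{q^2\max(g_t,0)^2}{\ell^2u_t}.
\]
We write $\Gamma=\Gamma_L$.
\end{definition}

In expectation, $t$ uniform draws miss $u_t$ symbols and take $\ell-g_t$ values. Both $g_t$ and $g_t/u_t=1-(q-\ell)/u_t$ decrease with $t$, so $\Gamma_t$ is nonincreasing. Each of the first $t$ draws is new with probability at least $u_t/q$. Therefore
\begin{equation}\label{eq:small}
\ell<q/2\ \text{ and }\ g_t>0\quad\Longrightarrow\quad u_t>q/2\ \text{ and }\ t<2\ell.
\end{equation}
Since $g_t\le\min(u_t,\ell)$, it follows that $\Gamma_t\le4q$ for all $\ell$ and $t$.

\section{Converse theorem}\label{sec:converse}

In this section we bound the size of a list-recoverable code in terms of $\Gamma$. We describe the sampling process, prove the lemmas that control it, and then state and prove Theorem~\ref{thm:main}. Fix a code $C\subseteq\Sigma^n$ with $h:=\ln|C|>0$, and set
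\[
\Lambda=\frac{4Ln\ln q}{h}\ \ge1.
\]

\begin{lemma}\label{lem:extremal}
There is a distribution $\mu$ on $C$ with $H(\mu)\ge h-h/(4L)$ such that, for $X\sim\mu$ and every finitely supported random variable $F$ jointly distributed with $X$,
\[
\sum_{i=1}^nI(X_i;F)\le\Lambda\, I(X;F).
\]
\end{lemma}
\begin{proof}
Let $\mu$ maximize $\Phi(\mu)=\Lambda H(\mu)-\sum_iH(\mu_i)$ over all distributions on $C$. Comparison with the uniform distribution gives $\Lambda H(\mu)\ge\Lambda h-n\ln q$, which is the first claim. Every conditional law of $X$ given $F$ is a distribution on $C$, so $\Lambda H(X\mid F)-\sum_iH(X_i\mid F)\le\Phi(\mu)$. This rearranges to the second claim.
\end{proof}

Given codewords $z_1,\dots,z_t$, let $S_i(t)=\{z_{1,i},\dots,z_{t,i}\}$. Coordinate $i$ is \emph{full at time $t$} if $|S_i(t)|=\ell$. Let $A_t$ be the vector whose $i$th entry is $S_i(t)$ if $i$ is full at time $t$, and $\bot$ otherwise.

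\begin{definition}[The sampling process]
Let $r=\lceil\ell/2\rceil$. Draw $z_1,\dots,z_r$ independently from the distribution $\mu$ of Lemma~\ref{lem:extremal}. Draw $J\in[r]$ uniformly and independently, and let $X=z_J$. For $t=r,r+1,\dots$, let
\[
F_t=(A_r,z_{r+1},A_{r+1},\dots,z_t,A_t),
\]
and draw $z_{t+1}$, with fresh randomness, from the conditional law of $X$ given $F_t$.
\end{definition}

Note that $X\sim\mu$, that $J$ is independent of the sequence $(z_t)$, and that $F_t$ is a function of $z_1,\dots,z_t$. If $i$ is full at time $t\ge r$, then $F_t$ determines $S_i(t)$, which contains $X_i$. Hence $z_{t+1,i}\in S_i(t)$. Thus, with probability one, full coordinates remain full and
\begin{equation}\label{eq:bad}
|S_i(t)|\le\ell\qquad\text{for all $i$ and $t$.}
\end{equation}
We track the fraction of full coordinates and the distance of the rows from independent samples:
\[
\delta_t=\frac1n\sum_i\Pr[i\text{ is full at time }t],\qquad
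\kappa_i(t)=\KL\bigl(\mathrm{law}(z_{1,i},\dots,z_{t,i})\,\big\|\,\mu_i^{\otimes t}\bigr).
\]
Let $\kappa(t)=\frac1n\sum_i\kappa_i(t)$. The next lemma says that the rows are nearly unbiased as long as few coordinates are full.

\begin{lemma}\label{lem:info}
For $r\le t\le L$,
\[
I(X;F_t)\le2Lqn(\delta_t+e^{-q})\qquad\text{and}\qquad
\kappa(t)\le2L^2q\Lambda(\delta_t+e^{-q}).
\]
\end{lemma}
\begin{proof}
The entropy of a bit with mean $x$ is at most $qx+\ln(1+e^{-q})$. So if $i$ is full at time $s$ with probability $x$, then the $i$th entry of $A_s$ has entropy at most $qx+e^{-q}+xq\ln2$. Summing over $i$ gives $H(A_s)\le2qn(\delta_s+e^{-q})$. By construction $I(X;z_{s+1}\mid F_s)=0$, so the chain rule gives $I(X;F_t)\le\sum_{s=r}^tH(A_s)$. Since $\delta_s$ is nondecreasing, the first bound follows.

Now expand $\kappa_i(t)$ by the chain rule. The first $r$ terms vanish. For $s\ge r$, convexity of the divergence shows that the term for $z_{s+1,i}$ can only increase if we condition on all of $z_1,\dots,z_s$. After this conditioning, $z_{s+1,i}$ has the law of $X_i$ given $F_s$. Thus $\kappa_i(t)\le\sum_{s=r}^{t-1}I(X_i;F_s)\le L\cdot I(X_i;F_t)$. Average over $i$ and apply Lemma~\ref{lem:extremal}.
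\end{proof}

Conversely, if the rows are nearly unbiased now, then few coordinates become full for some time to come. Put $\gamma=1/2000$ and, when $g_t>0$, let
\[
\tau_t=\lfloor\gamma qg_t/u_t\rfloor\le q.
\]

\begin{lemma}\label{lem:step}
Suppose that $q\ge100$, $t\ge\ell-1\ge r$ and $\Gamma_t\ge16$. Then
\[
\delta_{t+\tau_t}\le9q^2\bigl(e^{-\Gamma_t/128}+\kappa(t)\bigr).
\]
\end{lemma}
\begin{proof}
Write $u=u_t$, $g=g_t$ and $\tau=\tau_t$, so that $0<g\le u$ and $u>1$. Fix a coordinate $i$, and let $P=\mu_i$. It suffices to show that $i$ is full at time $t+\tau$ with probability at most $9q^2(e^{-\Gamma_t/128}+\kappa_i(t))$. We write $\Pr_0$ and $\E_0$ for the model in which $z_{1,i},\dots,z_{t,i}$ are independent draws from $P$.

\paragraph{Case 1: $\ell<q/2$.}
By \eqref{eq:small} we have $\tau\le g/2$, $t<2\ell$ and $\Gamma_t\le2qg^2/\ell^2$. If $i$ is full at time $t+\tau$, then $|S_i(t)|\ge\ell-g/2$. For uniform draws, this means that the number of repeats is at least $g/2$ below its mean. By Lemma~\ref{lem:sym} and \eqref{eq:tail},
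\[
{\Pr}_0\bigl[|S_i(t)|\ge\ell-g/2\bigr]\le e^{-qg^2/(8t^2)}\le e^{-\Gamma_t/64}.
\]
Fact~\ref{fact:change} completes this case.

\paragraph{Case 2: $\ell\ge q/2$.}
Now $q/4\le r\le q/2$ and $t-r>q/10$. Also, $g\ge g^2/u\ge\Gamma_t/4\ge4$. By convexity $\sum_b(1-P(b))^t\ge u$, so we can fix $T\subseteq\Sigma$ with
\[
u-1\le\sum_{b\in T}(1-P(b))^t\le u.
\]
Define
\[
V=T\setminus S_i(t),\qquad U=T\setminus\{z_{r+1,i},\dots,z_{t,i}\},\qquad
N=|\{j\le r:z_{j,i}\in U\}|.
\]
Then $V\subseteq U$, and $U$ is determined by $F_t$. Let $B$ be the event that $|V|\le u-g/2$ or $N>50u$. It depends only on $z_{1,i},\dots,z_{t,i}$.

We first bound the probability of $B$. Since $g/2-1\ge g/4$, \eqref{eq:tail} gives $\Pr_0[|V|\le u-g/2]\le e^{-g^2/(32u)}$. In the independent model, $N$ given $U$ is binomial with parameters $r$ and $P(U)$. By Fact~\ref{fact:NA} and the inequality $(1-x)e^x\le1$,
\begin{align*}
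\E_0(6/5)^N\le\E_0\,e^{qP(U)/10}
&\le\prod_{b\in T}\Bigl(1+(1-P(b))^{t-r}e^{qP(b)/10}\Bigr)\\
&\le\exp\Bigl(\sum_{b\in T}(1-P(b))^{t-r-q/10}\Bigr).
\end{align*}
We have $r+q/10\le q$ and $(1-1/q)^{-q}\le4$. So a term of the last sum is at most $4u/q$ if $P(b)\ge1/q$, and at most $4(1-P(b))^t$ otherwise. The sum is therefore at most $8u$, and $\Pr_0[N>50u]\le e^{8u}(6/5)^{-50u}\le e^{-u}$. By Fact~\ref{fact:change}, in the actual process
\[
\beta:=\Pr[B]\le\kappa_i(t)+4e^{-\Gamma_t/128}.
\]

We next bound the number of \emph{hits}, meaning times $t\le s<t+\tau$ with $z_{s+1,i}\in U$. As $J$ is uniform and independent of the sampled codewords,
\begin{equation}\label{eq:key}
\Pr[z_{s+1,i}\in U\mid F_s]=\Pr[X_i\in U\mid F_s]=\E[N/r\mid F_s]\le\frac{200u}q+\Pr[B\mid F_s].
\end{equation}
Call $s$ \emph{ordinary} if $\Pr[B\mid F_s]\le u/q$. By Markov's inequality, all $\tau$ times are ordinary except with probability at most $\tau\beta q/u\le q^2\beta$. Let $Y$ count the ordinary hits. Conditioning successively on the $F_s$ and using \eqref{eq:key}, we get
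\[
\E e^Y\le\exp\bigl((e-1)\cdot201\,\tau u/q\bigr)\le e^{402\gamma g}\le e^{g/4}.
\]
Hence $\Pr[Y\ge g/2]\le e^{-g/4}\le e^{-\Gamma_t/16}$.

If $B$ fails and there are fewer than $g/2$ hits, then more than $u-g=q-\ell$ symbols are still missing at time $t+\tau$, so $i$ is not full. Thus $i$ is full with probability at most $(1+q^2)\beta+e^{-\Gamma_t/16}$, which is within the required bound.
\end{proof}

Alternating between Lemmas~\ref{lem:info} and~\ref{lem:step} now gives the converse.

\begin{theorem}\label{thm:main}
Let $c=2^{-20}$. For all $1\le\ell<q$ and $L>\ell$, every $(\ell,L)$-list-recoverable code $C\subseteq\Sigma^n$ satisfies
\[
\ln|C|\le\max\bigl(4\ln L,\ q^{11}e^{-c\Gamma}n\bigr).
\]
\end{theorem}
\begin{proof}
Suppose that $h=\ln|C|$ exceeds both quantities. We first record the sizes of the parameters. Since $h\le n\ln q$, we have $e^{c\Gamma}>q^{10}$, so $\Gamma>10^6$. In particular $g_L>0$ and $u_L>1$, so $L\le q\ln q\le q^2$. Next, $g_\ell$ is the expected number of repeats among $\ell$ uniform draws, so $g_L\le g_\ell\le\binom\ell2/q$. It follows that $\ell\ge2$, and that for all $t\le L$,
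\begin{equation}\label{eq:large}
2\Gamma\le qg_L/u_L\le qg_t/u_t\le q.
\end{equation}
Thus $q>10^6$, and Lemma~\ref{lem:step} applies whenever $\ell-1\le t\le L$. Finally, $\Lambda\le4q^{-8}e^{c\Gamma}$, so
\begin{equation}\label{eq:loss}
45L^2q^3\Lambda\le e^{c\Gamma}.
\end{equation}

Let $\ell-1\le t<L$ and $t'=t+\tau_t$. By \eqref{eq:large}, $\tau_t\ge\gamma qg_t/(2u_t)\ge1$. The difference $g_t-g_{t'}=u_t(1-(1-1/q)^{\tau_t})$ lies between $u_t\tau_t/(2q)$ and $u_t\tau_t/q$, and hence between $\gamma g_t/4$ and $\gamma g_t$. Since $u_t$ and $g_t/u_t$ are decreasing,
\begin{equation}\label{eq:decay}
\Gamma_t/2\le\Gamma_{t'}\le(1-\gamma/4)\Gamma_t.
\end{equation}

Start at $t=\ell-1$ and repeatedly replace $t$ by $t'$ until $t\ge L$. We claim that $\delta_t\le e^{-\Gamma_t/128}$ at every time visited. This holds initially, as $\delta_{\ell-1}=0$. Suppose that it holds at some $t<L$. Since $\Gamma_t\le4q$, Lemma~\ref{lem:info} gives $\kappa(t)\le4L^2q\Lambda e^{-\Gamma_t/128}$. Then Lemma~\ref{lem:step}, \eqref{eq:loss} and \eqref{eq:decay} yield
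\[
\delta_{t'}\le45L^2q^3\Lambda\,e^{-\Gamma_t/128}\le e^{c\Gamma_t-\Gamma_t/128}\le e^{-\Gamma_{t'}/128},
\]
where we used $\Gamma\le\Gamma_t$ and $c\le\gamma/512$. This proves the claim.

By \eqref{eq:decay}, the last time visited has $\Gamma_t\ge\Gamma/2$. Hence $\delta_L\le e^{-\Gamma/256}$, and Lemma~\ref{lem:info} gives
\[
I(X;F_L)\le4Lqn\,e^{-\Gamma/256}\le\frac h{4L}.
\]
Therefore
\[
H(z_1,\dots,z_L)=rH(\mu)+\sum_{t=r}^{L-1}H(X\mid F_t)\ge L\bigl(H(\mu)-I(X;F_L)\bigr)\ge Lh-\frac h2.
\]
On the other hand, \eqref{eq:bad} and list-recoverability force two of $z_1,\dots,z_L$ to coincide. So this tuple takes at most $L^2|C|^{L-1}$ values, and its entropy is at most $(L-1)h+2\ln L<Lh-h/2$. This is a contradiction.
\end{proof}

\section{Comparison with random codes}\label{sec:random}

We now show that the same exponent $\Gamma$ controls the first-moment bound \eqref{eq:RC}. The proof compares the coupon collector with one who has a slightly larger alphabet. All implied constants are universal.

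\begin{lemma}\label{lem:p}
For all $1\le\ell<q$ and $L>\ell$, we have $\ln(1/p)=O(\Gamma+1)$.
\end{lemma}
\begin{proof}
Since $p$ increases with $L$, we may assume that $L=\ell+1$ or $g_{L-1}>0$. When $\ell<q/2$, \eqref{eq:small} then gives $L\le3\ell$, and hence $u_L\ge q/8$. Write
\[
u=u_L,\quad g=\max(g_L,0),\quad w=\ell^2/q,\quad\sigma=\sqrt{wu/q},\quad Z=g+\sigma+1.
\]
Thus $\Gamma=g^2/\sigma^2$ and $\sigma^2\le\min(u,w)$. Let $a=\lceil KZq^2/\ell^2\rceil$, where $K$ is a large universal constant.

Suppose first that $a>q$. Then $w\le K(g+\sqrt w+1)$, so $w=O(g+1)$, and therefore $w=O(g^2/w+1)=O(\Gamma+1)$. Also $p\ge\prod_{j=1}^\ell(1-j/q)$. This product is at least $e^{-2w}$ if $\ell<q/2$, and at least $q!/q^q\ge e^{-q}\ge e^{-4w}$ otherwise. The lemma follows in this case.

Now suppose that $a\le q$. The expected number of values among $L$ uniform draws from $x$ symbols is $D(x)=x(1-(1-1/x)^L)$. For real $x\in[q,2q]$,
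\[
D'(x)=\Pr[\mathrm{Bin}(L,1/x)\ge2]\ge\Pr[\mathrm{Bin}(\ell+1,1/(2q))=2]\ge\frac{\ell^2}{16q^2}.
\]
So $D(q+a)\ge\ell+(K/16-1)Z$. With $q+a$ symbols, the expected number of missing symbols is at most $u+a$. By \eqref{eq:tail}, the number of values has variance at most
\[
\min(u+a,\ L^2/q)\le(72+5K)Z^2,
\]
where we use the first term if $\ell\ge q/2$ and the second otherwise. For large $K$, Chebyshev's inequality shows that $L$ draws from $q+a$ symbols take more than $\ell$ values with probability at least $1/2$.

Let $k=q-\ell$. For either alphabet, the time needed to see $\ell+1$ values is a sum of independent geometric variables indexed by $j=k,\dots,q$. Their success probabilities are $s_j=j/q$ for $q$ symbols, and $s_j'=(j+a)/(q+a)$ for $q+a$ symbols. Let
\[
d_j=\KL\bigl(\mathrm{Geom}(s'_j)\,\|\,\mathrm{Geom}(s_j)\bigr)=\ln\Bigl(1+\frac aj\Bigr)-\frac{q+a}{j+a}\ln\Bigl(1+\frac aq\Bigr).
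\]
Data processing gives $\frac12\ln(1/p)-\ln2\le\sum_jd_j$, so it remains to bound this sum.

If $\ell\ge q/2$, we use $d_j\le\ln(1+a/j)-a/(j+a)$. The right side is positive and decreasing in $j$, and is the derivative of $j\ln(1+a/j)$. Integrating over $(k-1,\infty)$ gives
\[
\sum_jd_j\le\frac{a^2}{k-1+a}\le\frac{a^2}{\max(u,1)}=O(\Gamma+1),
\]
since $g+1\le a=O(Z)$.

If $\ell<q/2$, then $s'_j\ge s_j\ge1/2$. We have $d_q=0$. For $j<q$, the quantity $s_j'd_j$ is the divergence between the corresponding Bernoulli variables, which is at most their $\chi^2$-divergence. Hence
\[
d_j\le\frac{(s_j'-s_j)^2}{s_j's_j(1-s_j)}\le\frac{4a^2}{q^2}\cdot\frac\ell q,
\qquad\text{so}\qquad
\sum_jd_j\le\frac{4a^2w}{q^2}=O(Z^2/w).
\]
This is $O(\Gamma+1)$, because $w\ge\sigma^2$ and $a\le q$ forces $w\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
The lower bound follows from \eqref{eq:RC}. Lemma~\ref{lem:p} gives a universal $K'$ with $\Gamma\ge\ln(1/p)/K'-1$. By Theorem~\ref{thm:main},
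\[
R(q,\ell,L)\le\frac{q^{11}e^{-c\Gamma}}{\ln q}\le q^{12}p^{\,c/K'}.\qedhere
\]
\end{proof}

\section{The $q/(q-1)$ channel and input lists of linear size}\label{sec:apps}

We finish by evaluating $\Gamma$ in the two regimes discussed in the introduction.

\begin{corollary}\label{cor:elias}
For all $L\ge q\ge3$, with universal implied constants,
\[
\ln\frac1{R(q,q-1,L)}=\Theta\bigl(qe^{-L/q}+\ln q\bigr).
\]
Consequently, as $q\to\infty$:
\begin{enumerate}
\item For fixed $\alpha\in(0,1)$ and $L=\lceil\alpha q\ln q\rceil$, we have $R(q,q-1,L)=\exp(-\Theta(q^{1-\alpha}))$.
\item We have $R(q,q-1,L)\ge q^{-O(1)}$ if and only if $L\ge q\ln q-q\ln\ln q-O(q)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Write $R=R(q,q-1,L)$. Here $g_L=u_L-1$, so $u_L-2\le\Gamma\le4u_L$. Moreover $u_L=\Theta(qe^{-L/q})$ for $L\le q^2$, while both quantities are at most $1$ for $L\ge q^2$.

Theorem~\ref{thm:main} gives $\ln(1/R)\ge c(u_L-2)-11\ln q$. A random product of $(q-1)$-element sets contains on average $(1-1/q)^n|C|$ codewords of $C$, and this number must be less than $L$. Hence $R\le\log_q\frac q{q-1}\le q^{-1/2}$. Together these bounds give $\ln(1/R)=\Omega(u_L+\ln q)$.

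For $L\le q^2$, \eqref{eq:RC} and Lemma~\ref{lem:p} give $\ln(1/R)=O(u_L+\ln q)$. For larger $L$ the same bound holds because $R$ is nondecreasing in $L$. The two consequences follow by substitution.
\end{proof}

\begin{corollary}\label{cor:linear}
Fix $\eps\in(0,1)$ and $\lambda>1-\eps$. Let $\ell=\lfloor(1-\eps)q\rfloor$ and $L=\lceil\lambda q\rceil$. As $q\to\infty$, with implied constants depending on $\eps$ and $\lambda$,
\[
R(q,\ell,L)=\begin{cases}
\exp(-\Theta(q))&\text{if }\lambda<\ln(1/\eps),\\
\Omega\bigl(1/(q\ln q)\bigr)&\text{if }\lambda>\ln(1/\eps).
\end{cases}
\]
\end{corollary}
\begin{proof}
We have $g_L=(e^{-\lambda}-\eps+o(1))q$. So $\Gamma=\Theta(q)$ in the first case, and $\Gamma=0$ for large $q$ in the second. Apply Theorem~\ref{thm:main}, Lemma~\ref{lem:p} and \eqref{eq:RC}.
\end{proof}

\end{document}
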